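# An upper bound theorem for Bruhat intervals and Kazhdan–Lusztig polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest order of growth of every flag number of a Bruhat interval of fixed length $n$, in an arbitrary Coxeter group, as a function of its number $c$ of coatoms. In particular the interval has $O(c^{\lfloor n/3\rfloor})$ maximal chains, and this exponent is attained. As an application we prove that the coefficient of $q^k$ in its Kazhdan–Lusztig polynomial is $O\big((1+p)^{\min(k,\lfloor n/3\rfloor)}\big)$, where $p$ is the coefficient of $q$. This is best possible for $k\le n/3$. The implied constants depend only on $n$.

## 1. Introduction

The polynomials $P_{u,v}(q)$ of Kazhdan and Lusztig [KL] have nonnegative coefficients [EW]. By a theorem of Polo [Po], every polynomial with nonnegative integer coefficients and constant term $1$ is one of them. Billera and Brenti [BB], and Brenti and Caselli [BC], expressed $P_{u,v}$ linearly in terms of numbers of paths in the Bruhat graph, and [BC] studies the linear relations among these numbers. Proofs that $P_{u,v}$ depends only on the poset $[u,v]$ have recently appeared [OAI, GGZZ], as has a proof that the complete $cd$-index is nonnegative [GGLL].

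These results do not say how large the path numbers, or the polynomials, can be for a given length $n=\ell(u,v)$. Only finitely many intervals of each length occur in finite [Dy2] and affine [BG] Coxeter groups, but in general there are infinitely many already for $n=3$. For convex polytopes the corresponding question is answered by McMullen's Upper Bound Theorem [McM]: a polytope of dimension $n-1$ with $c$ facets has $O(c^{\lfloor (n-1)/2\rfloor})$ faces. Reading [Re] raised the problem for Bruhat intervals with $\ell(u)$ and $\ell(v)$ given, and conjectured that duals of stacked polytopes are extremal. Gao and Gui [GG] showed that intervals which are lattices are polytopal, and deduced for them the bound $[q^k]P_{u,v}\le\binom{c-n+k-1}{k}$, where $c$ is the number of coatoms.

In this work we solve the upper bound problem, up to factors depending only on $n$, for all flag numbers and all Coxeter groups. Some polynomial bound in $c$ follows easily from Theorem 2.2 below, so the issue is the exponent. It turns out to be $\lfloor n/3\rfloor$, smaller than for polytopes: the extremal intervals behave like joins of polygons. For instance, an interval of length $5$ has $O(c)$ elements, while a $4$-polytope with $c$ facets can have order $c^2$ faces. We then show that the length and the linear coefficient of any Kazhdan–Lusztig polynomial bound all its other coefficients, by inequalities of Macaulay type. So Polo's theorem has no analogue in fixed length. We do not determine the best constants, nor the best exponent for the coefficient of $q^k$ when $k>n/3$.

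The paper is arranged as follows. Notation and known results are in §2. In §3 we bound the number of ways in which a factorization of $v$ induces one of $u$ (Theorem 3.1). From this we derive the bounds for flag numbers in §4 (Theorem 4.1) and for Kazhdan–Lusztig polynomials in §5 (Theorem 5.1). In §6 we show that the exponents are optimal (Theorem 6.1) and state a conjecture.

## 2. Preliminaries

Our reference for Coxeter groups is [BjBr]. Let $(W,S)$ be a Coxeter system. Each Bruhat interval lies in a parabolic subgroup of finite rank, so we assume that $S$ is finite. We write $x\lessdot y$ for a covering in Bruhat order, and put $\ell(x,y)=\ell(y)-\ell(x)$. The notation $w=x\cdot y$ means that $w=xy$ and $\ell(w)=\ell(x)+\ell(y)$, and similarly for more factors. We then call $x$ a *prefix* of $w$.

Let $B$ be the bilinear form of the standard geometric representation, $\Phi^+$ the set of positive roots, and $s_\beta$ the reflection in the root $\beta$. Put
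$$N(w)=\{\beta\in\Phi^+ : w^{-1}\beta<0\}.$$
Then $s_\beta w<w$ if and only if $\beta\in N(w)$, and $\ell(x^{-1}y)=|N(x)\,\triangle\, N(y)|$. If $x$ is a prefix of $w$, then $N(x)\subseteq N(w)$. The finite set $N(w)$ contains every root in its nonnegative span. Two roots with $B(\beta,\gamma)\le-1$ have infinitely many roots in their nonnegative span [BjBr, Prop. 4.5.4], so
$$B(\beta,\gamma)>-1\qquad\text{for all }\beta,\gamma\in N(w). \tag{1}$$

We use the subword property in the following form. Let $v=a\cdot b$. If $a'\le a$ and $b'\le b$, then $a'b'\le v$. Conversely, every $x\le v$ can be written as $x=a'\cdot b'$ with $a'\le a$ and $b'\le b$. If $x\lessdot v$, this expression is unique and exactly one factor changes. The same holds for more factors.

The Demazure product $a*b$ is the largest of the elements $a'b'$ with $a'\le a$ and $b'\le b$. It is associative and order preserving, and
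$$a*b=a'\cdot b=a\cdot b'\qquad\text{for some }a'\le a,\ b'\le b \tag{2}$$
(see [He]). The next two results are known.

**Theorem 2.1** (Dyer [Dy1], [Dy2, Prop. 2.1]).

(i) A subgroup generated by $k$ reflections is a Coxeter group with at most $k$ canonical generators. The positive roots of any two of these generators have inner product $-\cos(\pi/m)$ with $m\in\{2,3,\dots\}$, or at most $-1$.

(ii) The roots $\beta$ such that $s_\beta y\lessdot y$ is a covering in a given interval of length $n$ span a space of dimension at most $n$.

**Theorem 2.2** ([BCM, Thm. 3.2]). Two distinct elements of $W$ cover at most two common elements.

Let $u<v$ and $n=\ell(u,v)$. For a composition $\alpha=(\alpha_1,\dots,\alpha_m)$ of $n$, the *flag number* $f_\alpha(u,v)$ counts the chains $u=x_0<\dots<x_m=v$ with $\ell(x_{i-1},x_i)=\alpha_i$. We write $M(u,v)$ for the number of maximal chains of $[u,v]$, and $c(u,v)$ for the number of its coatoms.

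A directed path from $u$ to $v$ in the Bruhat graph is determined by its vertices, which lie on a maximal chain. So there are at most $2^nM(u,v)$ such paths. By [BC, Thm. 5.1], $P_{u,v}$ is a sum over some of these paths, each contributing at most $2^n$ monomials with coefficients $\pm1$. Hence
$$P_{u,v}(1)\le 4^n\,M(u,v). \tag{3}$$

For $n\ge2$, the coefficient of $q^{n-1}$ in $q^nP_{u,v}(1/q)=\sum_x R_{u,x}P_{x,v}$ gives the well known identity $[q]P_{u,v}=c(u,v)+[q^{n-1}]R_{u,v}$. Now $R_{u,v}=\sum_i r_iq^i(q-1)^{n-2i}$ with $r_0=1$ and $r_i\ge0$ [BjBr, §5.3]. Therefore, for all $n\geq 1$,
$$c(u,v)\le [q]P_{u,v}+n. \tag{4}$$

Finally, let $\mathcal H$ be the Hecke algebra, with $T_s^2=(q-1)T_s+q$, and put $C_w=\sum_xP_{x,w}T_x$.

**Theorem 2.3** (Elias–Williamson [EW]). The polynomials $P_{x,w}$, and the structure constants of $\mathcal H$ in the basis $\{C_w\}$, have nonnegative coefficients.

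Throughout, $K,K_1,K_2,K_3$ and the constants implied by $O(\cdot)$ depend only on $n$, and not on $W$.

## 3. Factorizations of elements of an interval

For $u\le v=a\cdot b$ let
$$Y(u;a,b)=\{y\le a : u=y\cdot z\text{ for some }z\le b\}.$$
This section is devoted to the following result.

**Theorem 3.1.** If $\ell(u,v)\le n$, then $|Y(u;a,b)|\le K_1$.

For a fixed group, bounds on families of pairwise crossing walls go back to Brink and Howlett [BH] and to Niblo and Reeves [NR]. We need a bound that is uniform in $W$, and for this we use the area of hyperbolic triangles.

**Lemma 3.2.** There are no three linearly independent roots whose pairwise inner products all lie in the open interval $(\cos(\pi/42),1)$.

*Proof.* Suppose there are. Let $U$ be their span, and $D$ the group generated by their reflections. By Theorem 2.1(i), $D$ has three canonical generators, whose roots form a basis of $U$. It is irreducible, since no two of the given roots are orthogonal. It contains a product of two reflections which is a rotation of order greater than $42$, so it is neither finite nor affine. Hence $B|_U$ is not positive semidefinite. As $U$ contains a positive definite plane, $B|_U$ has signature $(2,1)$.

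Thus $D$ acts as a discrete reflection group on the hyperbolic plane. Its chambers have area at least $\pi(1-\frac12-\frac13-\frac17)=\pi/42$.

The walls of the three roots meet pairwise and have no common point. So they bound a triangle, which is a union of chambers. Its inward unit normals are the three roots up to sign, and their inner products are $-\cos A_i$, where $A_1,A_2,A_3$ are its angles. The product of the three inner products does not depend on the signs, so it is positive. Hence some $A_i$ is obtuse, and then $A_i>\pi-\pi/42$. The triangle therefore has area less than $\pi/42$, a contradiction. $\square$

We call a covering $y'\lessdot y$ *joinable* if $y'$ and $y$ are prefixes of a common element.

**Lemma 3.3.** Let $y_0\le y$ with $\ell(y_0,y)\le n$. There are at most $K=2\cdot1601^n$ joinable coverings $y'\lessdot y$ with $y'\ge y_0$.

*Proof.* Let $\Gamma\subseteq N(y)$ be the set of roots $\beta$ for which $s_\beta y\lessdot y$ is such a covering. We first claim that
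$$\text{if }\beta\in\Gamma\text{ and }\gamma\in N(y)\setminus\{\beta\},\text{ then }-s_\beta\gamma\notin N(y). \tag{5}$$
The involution $\gamma\mapsto-s_\beta\gamma$ divides $N(s_\beta)\setminus\{\beta\}$ into pairs. The sum of each pair is a positive multiple of $\beta$, so each pair meets $N(y)$. If exactly $p$ pairs are contained in $N(y)$, then
$$\ell(s_\beta y)=|N(s_\beta)\,\triangle\,N(y)|=\ell(y)-1-2p.$$
Thus $p=0$, which gives (5).

Next, any three roots of $\Gamma$ are linearly independent. Otherwise one of them, say $\beta$, lies in the interior of the cone spanned by the other two, $\gamma$ and $\delta$. In their plane, $\sigma=-s_\beta$ fixes $\beta$ and exchanges the two sides of the line $\mathbb R\beta$. So $\sigma\gamma$ and $\delta$ lie on the same side. Either $\sigma\gamma\in\operatorname{cone}(\beta,\delta)$, or else $\delta\in\operatorname{cone}(\beta,\sigma\gamma)$ and hence $\sigma\delta\in\operatorname{cone}(\beta,\gamma)$. Then $\sigma\gamma$ or $\sigma\delta$ lies in $N(y)$, contrary to (5).

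Now let $\beta\ne\gamma$ in $\Gamma$ and put $t=B(\beta,\gamma)$. By (1), $t>-1$. We claim that $t<1$. Suppose that $t\ge1$.

If $s_\beta\gamma>0$, then $s_\beta\gamma\in N(s_\beta y)$. So $\gamma$ and $s_\beta\gamma$ both lie in $N(x)$, where $x$ has $y$ and $s_\beta y$ as prefixes. But $B(\gamma,s_\beta\gamma)=1-2t^2\le-1$, contrary to (1). Hence $-s_\beta\gamma=2t\beta-\gamma$ is a positive root, and by symmetry so is $2t\gamma-\beta$. By (5), $y^{-1}$ sends both to positive roots. This is impossible, because their sum is $(2t-1)(\beta+\gamma)$ and $\beta,\gamma\in N(y)$. The claim follows.

By Theorem 2.1(ii), the rows of the Gram matrix of $\Gamma$ lie in a space of dimension at most $n$. They also lie in its unit ball for the maximum norm. By the usual volume argument, this ball is covered by at most $(1+4/\eta)^n$ sets of diameter at most $\eta$. Take $\eta=1/400$, which is less than $1-\cos(\pi/42)$. Two roots whose rows lie in the same set have inner product at least $1-\eta$. By Lemma 3.2, each set contains the rows of at most two roots. $\square$

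The next lemma is a variant of the greedy construction for subword complexes (compare [KM] and [He]).

**Lemma 3.4.** The set $Y=Y(u;a,b)$ has a least element $y^-$ and a greatest element $y^+$. Every element of $Y$ lies on a saturated chain from $y^-$ to $y^+$ contained in $Y$. Moreover, $\ell(y^-,a)\le\ell(u,v)$.

*Proof.* Let $Z(u,b)=\{y : u=y\cdot z\text{ for some }z\le b\}$. We show by induction on $\ell(b)$ that $Z(u,b)$ has an element from which every other can be reached by an increasing saturated chain in $Z(u,b)$. This is clear if $b=e$, so let $b=b'\cdot s$ with $s\in S$.

If $us>u$, then $Z(u,b)=Z(u,b')$ by the lifting property. Suppose that $us<u$. Then $Z(us,b')\subseteq Z(u,b)$. Let $u=y\cdot z$ with $z\le b$. If $zs<z$, then $zs\le b'$ and $y\in Z(us,b')$. If $zs>z$, then $z\le b'$, and the exchange property gives $us=y'\cdot z$ with $y'\lessdot y$. So every element of $Z(u,b)$ equals or covers an element of $Z(us,b')$. This completes the induction.

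Since $Y=Z(u,b)\cap[e,a]$ is nonempty, we obtain $y^-$ and the chains starting from it. Apply the same result to $u^{-1}\le b^{-1}\cdot a^{-1}$. If $u=y\cdot z=y'\cdot z'$ and $z'\lessdot z$, then $y$ and $y'$ differ by a reflection, so $y\lessdot y'$. This gives $y^+$ and the chains ending at it. Finally, $\ell(y^-)\ge\ell(u)-\ell(b)=\ell(a)-\ell(u,v)$. $\square$

*Proof of Theorem 3.1.* For $y^-\le y\le a$, let $D(y)$ be the set of elements of $[y^-,y]$ that can be reached from $y$ by descending along joinable coverings. By Lemma 3.3,
$$|D(y)|\le K_1:=(n+1)K^n .$$
All elements of $Y$ are prefixes of $u$. So $Y\subseteq D(y^+)$ by Lemma 3.4. $\square$

The sets $D(y)$ also control every other element of the interval.

**Corollary 3.5.** If $x\in[u,v]$ and $y$ is the greatest element of $Y(x;a,b)$, then $Y(x;a,b)\subseteq D(y)$.

*Proof.* By the subword property, each element of $Y(x;a,b)$ lies above an element of $Y(u;a,b)$, and hence above $y^-$. Now apply Lemma 3.4 to $x$. $\square$

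By passing to inverses, we have the same results for right factors in place of left factors.

## 4. The upper bound theorem

In this section we prove our main result on flag numbers. For a composition $\alpha$ of $n$ put
$$e(\alpha)=\min\big(\lfloor n/3\rfloor,\ n-\max_i\alpha_i\big).$$

**Theorem 4.1.** Let $[u,v]$ be a Bruhat interval of length $n\ge1$ with $c$ coatoms, in any Coxeter group. For every composition $\alpha$ of $n$,
$$f_\alpha(u,v)=O\big(c^{\,e(\alpha)}\big).$$
In particular, $[u,v]$ has $O(c^{\min(k,\,n-k,\,\lfloor n/3\rfloor)})$ elements of rank $k$. The numbers of its maximal chains, and of the paths from $u$ to $v$ in the Bruhat graph, are $O(c^{\lfloor n/3\rfloor})$.

The main step is to show that a factor of $v$ which accounts for few coatoms can be altered in only boundedly many ways, however long it is.

Let $u\le v=a\cdot w\cdot b$ with $\ell(u,v)\le n$. Each coatom of $[u,v]$ arises by changing exactly one of the three factors, and so inherits a factorization. We call it *left*, *middle* or *right* accordingly. Let $m(a,w,b)$ be the number of middle coatoms, and put
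$$J(a,w,b)=\{z\le w : u\le a*z*b\}.$$
Below, $D(\cdot)$ refers to the factorization $v=a\cdot(wb)$.

**Lemma 4.2.** If $v'=a'\cdot w'\cdot b'$ is a coatom of $[u,v]$, with its inherited factorization, then
$$m(a',w',b')\le 2\,m(a,w,b)+16K_1 .$$

*Proof.* Let $x$ be a middle coatom of $[u,v']$. The interval $[x,v]$ has length $2$, so it has exactly one coatom $v''\ne v'$. By Theorem 2.2, each $v''$ arises from at most two elements $x$. It therefore suffices to show that at most $4K_1$ left coatoms arise as $v''$; the case of right coatoms is symmetric.

The set $Y(x;a,wb)$ contains $a'$, so its greatest element is $a'$ or $a$. By Corollary 3.5 it is contained in $D(a')\cup D(a)$, which does not depend on $x$. Suppose that $v''=a''\cdot w\cdot b$. Since $x\le v''$, some $y\in Y(x;a,wb)$ satisfies $y\le a''$. We have $\ell(y,a)\le\ell(x,v)=2$, so $[y,a]$ has at most two coatoms. Thus there are at most $2K_1$ choices for $y$, and for each at most two choices for $a''$. $\square$

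**Proposition 4.3.** The size of $J(a,w,b)$ is bounded by a function of $n$ and $m(a,w,b)$.

*Proof.* Let $X=\{a*z*b : z\in J(a,w,b)\}\subseteq[u,v]$. If $x\in X$, then by (2) we have $x=a\cdot g$ with $g\le wb$. So $a$ is the greatest element of $Y(x;a,wb)$, and Corollary 3.5 gives $Y(x;a,wb)\subseteq D(a)$. By this and its mirror image, there are sets $\mathcal L$ and $\mathcal R$, each of size at most $K_1$, such that for all $x\in X$:

- if $x=y\cdot g$ with $y\le a$ and $g\le wb$, then $y\in\mathcal L$;
- if $x=g\cdot y$ with $g\le aw$ and $y\le b$, then $y\in\mathcal R$.

We build a tree of factored elements of $[u,v]$, with root $a\cdot w\cdot b$. The children of a node $v'=a'\cdot w'\cdot b'$ are the following coatoms of $[u,v']$, with their inherited factorizations:

- all middle coatoms;
- for each $y\in\mathcal L$, one left coatom $a''\cdot w'\cdot b'$ with $y\le a''$, if there is one;
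- for each $y\in\mathcal R$, one right coatom $a'\cdot w'\cdot b''$ with $y\le b''$, if there is one.

The tree has depth at most $n$. By Lemma 4.2, each node has at most $2^n(m(a,w,b)+16K_1)+2K_1$ children.

We claim that if $x\in X$ lies strictly below a node $v'$, then it lies below or equals a child of $v'$. Take a coatom $v''$ of $[x,v']$. If it is middle, we are done. If $v''=a''\cdot w'\cdot b'$ is left, write $x=y\cdot g$ with $y\le a''$ and $g\le w'b'$. Then $y\in\mathcal L$, and the child chosen for $y$ is at least $x$ by the subword property. The right case is symmetric. This proves the claim. Hence every element of $X$ occurs in the tree, and $|X|$ is bounded.

Finally, if $x=a*z*b\in X$, then (2) gives $x=y\cdot z\cdot y'$ with $y\le a$ and $y'\le b$. Here $y\in\mathcal L$ and $y'\in\mathcal R$, so each $x$ comes from at most $K_1^2$ elements $z$. $\square$

Now let $[u,v]$ have length $n\ge1$ and $c$ coatoms. Fix a reduced word for $v$. The coatoms are obtained by deleting $c$ distinct letters. Cut the word into $c$ consecutive pieces, each containing exactly one of these letters. This gives a factorization
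$$v=w_1\cdot w_2\cdots w_c . \tag{6}$$
Put $J_i=J(w_1\cdots w_{i-1},\,w_i,\,w_{i+1}\cdots w_c)$. By Proposition 4.3, applied with one middle coatom,
$$|J_i|\le K_2\qquad(1\le i\le c). \tag{7}$$
If $z_j\le w_j$ for all $j$ and $z_1\cdots z_c\ge u$, then $z_i\in J_i$ for all $i$.

*Proof of Theorem 4.1.* Extend each chain of type $\alpha$ to a maximal chain $u=x_0\lessdot\dots\lessdot x_n=v$. Descending from (6), we obtain factorizations
$$x_j=z_{j,1}\cdot z_{j,2}\cdots z_{j,c},\qquad z_{0,i}\le z_{1,i}\le\dots\le z_{n,i}=w_i,\qquad z_{j,i}\in J_i .$$
Let $I\subseteq\{1,\dots,c\}$ with $|I|\le n$. By the *data at $I$* we mean the following:

- the elements $z_{j,i}$, for $i\in I$ and $0\le j\le n$;
- the partial products $z_{0,1}\cdots z_{0,h}$, for $h\in\{i-1,i\}$ and $i\in I$.

The partial product with index $h$ lies in $Y(u;\,w_1\cdots w_h,\,w_{h+1}\cdots w_c)$. So by Theorem 3.1 and (7), for a given $I$ there are $O(1)$ possibilities for the data. For each maximal run $H$ of consecutive indices outside $I$, the data determine $u_H=\prod_{i\in H}z_{0,i}$. We also put $v_H=\prod_{i\in H}w_i$. We now choose $I$ in two ways.

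For the first choice, let $d_i=\ell(z_{0,i},w_i)$, so that $\sum_i d_i=n$. Read the indices from left to right, keeping a running sum of the $d_i$. Whenever the sum reaches or exceeds $3$, put the current index in $I$ and reset the sum to $0$. Then $|I|\le\lfloor n/3\rfloor$, and $\ell(u_H,v_H)\le2$ for every run $H$. Each product $\prod_{i\in H}z_{j,i}$ lies in $[u_H,v_H]$, which has at most four elements. Hence $I$ and the data at $I$ leave $O(1)$ possibilities for the chain. There are $O(c^{\lfloor n/3\rfloor})$ choices for $I$, so $f_\alpha(u,v)=O(c^{\lfloor n/3\rfloor})$.

For the second choice, let a largest step of the given chain go from $x_r$ to $x_{n-s}$, so that $r+s=n-\max_i\alpha_i$. Let
$$I=\{i : z_{r,i}\ne z_{0,i}\ \text{ or }\ z_{n-s,i}\ne w_i\}.$$
Then $|I|\le r+s$. On each run $H$, the product $\prod_{i\in H}z_{j,i}$ equals $u_H$ if $j\le r$, and equals $v_H$ if $j\ge n-s$. So $I$ and the data at $I$ determine the given chain, and $f_\alpha(u,v)=O(c^{r+s})$.

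The remaining statements follow by taking $\alpha=(k,n-k)$ and $\alpha=(1,\dots,1)$, and from the bound on paths in §2. $\square$

## 5. Kazhdan–Lusztig polynomials

In this section we apply the preceding results to Kazhdan–Lusztig polynomials.

**Theorem 5.1.** Let $u<v$ in any Coxeter group, and put $n=\ell(u,v)$ and $c=c(u,v)$. For every $k\ge0$,
$$[q^k]P_{u,v}=O\big(c^{\min(k,\lfloor n/3\rfloor)}\big).$$
Consequently,
$$[q^k]P_{u,v}=O\Big(\big(1+[q]P_{u,v}\big)^{\min(k,\lfloor n/3\rfloor)}\Big).$$

*Proof.* The second statement follows from the first and (4). The exponent $\lfloor n/3\rfloor$ follows from (3) and Theorem 4.1. It remains to obtain the exponent $k$, and we may assume that $k\le n$.

We follow Deodhar's idea [De] of comparing $C_v$ with a product, but use the factors in (6) in place of single letters. Let $F$ be the coefficient of $T_u$ in $C_{w_1}\cdots C_{w_c}$. The coefficient of $C_v$ in this product is $1$. So Theorem 2.3 gives $P_{u,v}\le F$ coefficientwise.

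Let $M_i(x,y)\in\mathbb Z[q]$ be the coefficient of $T_y$ in $T_xC_{w_i}$. Then
$$F=\sum_{y_1,\dots,y_{c-1}}\ \prod_{i=1}^{c}M_i(y_{i-1},y_i),\qquad y_0=e,\quad y_c=u. \tag{8}$$
We record three facts. Write $\|f\|$ for the sum of the absolute values of the coefficients of a polynomial $f$.

(a) *In a nonzero term of (8), $y_{i-1}^{-1}y_i\in J_i$ for all $i$.*

Indeed, $T_xT_z$ is a combination of elements $T_{xz'}$ with $z'\le z$. So $y_{i-1}^{-1}y_i\le w_i$ for all $i$, and the product of these elements is $u$.

(b) *In a nonzero term of (8), $\|M_i(y_{i-1},y_i)\|\le K_3$.*

Put $x=y_{i-1}$ and $y=y_i$. Then $M_i(x,y)=\sum_zP_{z,w_i}\,[T_y](T_xT_z)$, where $x^{-1}y\le z\le w_i$. By (a), each such $z$ lies in $J_i$, and $[z,w_i]\subseteq J_i$ has length at most $n$. So there are at most $K_2$ summands, and $\|P_{z,w_i}\|\le(4K_2)^n$ by (3) and (7).

Now expand $T_xT_z$ one letter of $z$ at a time. Branching occurs only at a descent. There the two branches have weights $q-1$ and $q$, and both lose at least one unit of length compared with an ascent. We have $\ell(x)\le\ell(w_1\cdots w_{i-1})$ and $\ell(y)\ge\ell(u)-\ell(w_{i+1}\cdots w_c)$, so
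$$\ell(x)+\ell(z)-\ell(y)\le n.$$
Thus a branch ending at $T_y$ meets at most $n$ descents, and $\|[T_y](T_xT_z)\|\le3^n$. This proves (b).

(c) *For each $i$ and $y$ there is exactly one $x$ for which $M_i(x,y)$ has nonzero constant term, and that constant term is $1$.*

At $q=0$, the product $T_x(1+T_s)$ equals $T_x+T_{xs}$ if $xs>x$, and equals $0$ otherwise. By the lifting property, $C_w=\sum_{x\le w}T_x$ is then the product of the factors $1+T_s$ along a reduced word for $w$. Moreover, $T_y$ occurs in $T_x(1+T_s)$ only for $x=\min(y,ys)$, with coefficient $1$. This proves (c).

Write each factor in (8) as its constant term plus its part of positive degree, and expand. A contribution to $[q^k]F$ uses the part of positive degree on a set $I$ of at most $k$ indices. Fix $I$, and choose $y_{c-1},y_{c-2},\dots$ in turn, starting from $y_c=u$. If $i\notin I$, then by (c) the element $y_{i-1}$ is determined by $y_i$, and the factor is $1$. If $i\in I$, then by (a) and (b) there are at most $K_2$ choices for $y_{i-1}$, and the factor has norm at most $K_3$. Therefore
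$$[q^k]F\le\sum_{j\le k}\binom cj(K_2K_3)^j=O(c^k).\qquad\square$$

For example, if $\ell(u,v)=5$ and $P_{u,v}=1+p_1q+p_2q^2$, then $p_2\le C(1+p_1)$ for an absolute constant $C$. If $\ell(u,v)\le8$, then every coefficient is $O((1+p_1)^2)$.

## 6. Optimality of the exponents

Our goal in this section is to show that the exponents in Theorem 4.1, and those in Theorem 5.1 for $k\le n/3$, cannot be lowered.

### 6.1 Products of crowns

**Theorem 6.1.** Fix $n\ge1$.

(i) For every composition $\alpha$ of $n$, the maximum of $f_\alpha(u,v)$ over all Bruhat intervals of length $n$ with $c(u,v)\le c$ has order exactly $c^{\,e(\alpha)}$ as $c\to\infty$.

(ii) For $1\le k\le n/3$, the maximum of $[q^k]P_{u,v}$ over the same intervals has order exactly $c^k$. The exponent $k$ in the second bound of Theorem 5.1 is also best possible.

(iii) The maximum of $P_{u,v}(1)$ over the same intervals has order exactly $c^{\lfloor n/3\rfloor}$.

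These orders are unchanged if the condition $c(u,v)\le c$ is replaced by $\ell(v)\le c$.

*Proof.* The upper bounds are Theorems 4.1 and 5.1, together with $c(u,v)\le\ell(v)$.

For the lower bounds we use the familiar crowns (see [BjBr, §2.8]). Let $U$ be the Coxeter group generated by $r,s,t$, with no relations other than $r^2=s^2=t^2=e$. For $N\ge1$ let
$$I_N=[(rst)^N,(rst)^{N+1}].$$
Deleting any one letter of $(rst)^{N+1}$ leaves a reduced word, and deleting any three consecutive letters leaves $(rst)^N$. So $I_N$ has length $3$ and has $3N+3$ coatoms. Since intervals of length $2$ have two middle elements, $I_N$ also has $3N+3$ atoms. By (4), its Kazhdan–Lusztig polynomial is $1+pq$ with $p\ge3N$.

Let $j=\lfloor n/3\rfloor$. In $U^j\times(\mathbb Z/2)^{n-3j}$, let $[u,v]$ be the product of $j$ copies of $I_N$ and $n-3j$ intervals of length $1$. Then $\ell(u,v)=n$ and $c(u,v)=\ell(v)=3Nj+n$. Also $P_{u,v}=(1+pq)^j$, which proves (ii) and (iii).

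For (i), divide a set of $n$ points into groups of sizes $\alpha_1,\dots,\alpha_m$. One can find $\min(\lfloor n/2\rfloor,\,n-\max_i\alpha_i)\ge e(\alpha)$ disjoint pairs of points, each meeting two different groups. Complete $e(\alpha)$ of these pairs to disjoint triples. Now assign three points to each copy of $I_N$ and one point to each remaining factor, so that these triples go to $e(\alpha)$ of the copies.

Consider the chains of type $\alpha$ whose $i$-th step raises the rank in each factor by the number of its points in the $i$-th group. In each of the $e(\alpha)$ distinguished copies of $I_N$, such a chain passes through an atom or a coatom. These can be chosen freely and independently. Hence $f_\alpha(u,v)\ge(3N+3)^{e(\alpha)}$. $\square$

The last statement of Theorem 6.1 gives the order of magnitude of every flag number in Reading's extremal problem [Re], for fixed $\ell(u,v)$ and large $\ell(v)$.

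### 6.2 Polytopes and a conjecture

By Theorem 4.1, an interval of fixed length has at most linearly many atoms in terms of its coatoms. A neighborly simplicial polytope of dimension $d\ge4$ with $c$ vertices has order $c^{\lfloor d/2\rfloor}$ facets. So the polytopes that are extremal in McMullen's theorem are excluded.

**Corollary 6.2.** For each $d\ge4$, only finitely many combinatorial types of neighborly simplicial $d$-polytopes have a dual whose face lattice is a Bruhat interval.

For $k>n/3$ we do not know the best exponent in Theorem 5.1. In the examples above, each factor that contributes a power of $c$ uses three units of length but only one unit of degree. This suggests the following statement, which we have not proved.

**Conjecture 6.3.** For $n/3<k<n/2$ and every Bruhat interval $[u,v]$ of length $n$ with $c$ coatoms,
$$[q^k]P_{u,v}=O\big(c^{\lfloor (n-k)/2\rfloor}\big).$$
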